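\documentclass[a4paper,11pt,fleqn]{article}
\usepackage[margin=23mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newcommand{\p}{\partial}
\newcommand{\const}{\mathrm{const}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Am}{A^{\max}}
\newcommand{\g}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fu}{\mathfrak u}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
{\theoremstyle{definition}\newtheorem{note}{Note}\newtheorem{example}{Example}}

\begin{document}

\par\noindent{\LARGE\bf Group classification of variable coefficient\\ diffusion--reaction equations with arbitrary\\ nonlinearities in any space dimension\par}

\vspace{5mm}\par\noindent\hspace*{8mm}\parbox{144mm}{\small
Lie symmetries of the nonlinear equations $f(x)u_t=\p_i(g^{ij}(x)A(u)\p_ju)+Q(x,u)$ are classified for any number~$d$ of space variables, any diffusivity~$A$ and any source~$Q$. Up to point transformations, each equation belongs to exactly one of seven types. Its maximal Lie invariance algebra is spanned by time translations, the homotheties preserving the coefficients and explicitly listed additional operators. The dimension of this algebra is at most $(d+1)(d+2)/2+2$, the only exception being the planar equation $u_t=\Delta\ln u$, and the bound is sharp. For $d=1$ the result is a list of sixteen cases, which is also the complete list for the class $f(x)u_t=(g(x)A(u)u_x)_x+h(x)B(u)$. All admissible transformations are described.}
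\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

The subject of this paper is the class of equations
\begin{equation}\label{main}
f(x)u_t=\p_i\bigl(g^{ij}(x)A(u)\p_ju\bigr)+Q(x,u),\qquad x\in\mathbb R^d,\quad d\ge1.
\end{equation}
Here $fA\ne0$, the matrix $(g^{ij})$ is symmetric and positive definite, and the source~$Q$ is arbitrary. Only the linear equations, $A_u=Q_{uu}=0$, are left aside. Equations~\eqref{main} describe nonlinear heat conduction with a source in an inhomogeneous anisotropic medium. They also include the Yamabe flow and the two-dimensional Ricci flow within a fixed conformal class.

The constant coefficient equations were classified by Ovsiannikov~\cite{Ov} and Dorodnitsyn~\cite{Do} for $d=1$ and by Dorodnitsyn, Knyazeva and Svirshchevskii~\cite{DKS} for $d=2,3$. Vaneeva, Johnpillai, Popovych and Sophocleous~\cite{VJPS} found the Lie symmetries and the admissible transformations of the equations
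\begin{equation}\label{sep}
f(x)u_t=(g(x)A(u)u_x)_x+h(x)B(u)
\end{equation}
with $A=u^n$, $n\ne0$, and $B=u^m$. The cases $(A,B)=(1,u^m)$, $(A,B)=(e^{nu},e^{mu})$ and $f=g=A=1$ followed in \cite{VPS09,VPS12,VZ}. The study of the whole class~\eqref{sep} was proposed in~\cite{VPS09}, and results on it were announced in~\cite{V15}. We know the latter work only from its abstract and so cannot compare the lists. Much wider classes with $d=1$ were classified in \cite{ZL,BLZ} with respect to correspondingly wider equivalence groups, and the equations $u_t=u_{xx}+Q(x,u)$ were treated on this basis in~\cite{BD}. We therefore claim no novelty for $d=1$ with constant~$A$.

For $d\ge2$ and variable coefficients, Paliathanasis and Tsamparlis~\cite{PT} expressed the determining equations of semilinear heat equations on a Riemannian space in terms of homothetic vector fields. Chen, Du and Guo~\cite{CDG} found the symmetry groups of porous medium type equations on symmetric spaces. Cherniha and King~\cite{CK} classified the multidimensional equations with a time-dependent logarithmic source. We are not aware of a classification for $d\ge2$ in which the coefficients and the nonlinearities are both arbitrary.

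Such a classification is given below. In Section~\ref{S2} we write the class in a geometric form and find its equivalence transformations. Section~\ref{S3} contains the classification (Theorem~\ref{T1}) and sharp bounds for the dimension of the symmetry algebra (Theorem~\ref{T2}). In Section~\ref{S4} we specialize to $d=1$ and obtain an explicit list, which serves class~\eqref{sep} as well (Theorem~\ref{T3}). Admissible transformations are described in Section~\ref{S5} (Theorem~\ref{T4}). Thus the dimension bound in Theorem~5 of~\cite{VJPS} and Theorems~6 and~7 of that paper are extended to every dimension and to arbitrary nonlinearities.

Several tools are borrowed. The direct method for admissible transformations is that of~\cite{KS}, and the systematic gauging of arbitrary elements follows \cite{VJPS,VPS09}. Lie's theorem on vector fields on the line is a standard part of the algebraic method of group classification, see e.g.~\cite{BCP}. Rescaling a metric by a conformal invariant in order to turn conformal fields into Killing ones is a classical device, cf.~\cite{DC}.

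\section{Equivalence transformations and choice of the investigated class}\label{S2}

All functions are real analytic, and all statements are local: any given domain may be replaced by a suitable smaller connected one. In particular, a function that is not identically zero may be assumed to have no zeros. Restriction of symmetries to a smaller domain is injective. Once the dimension of the maximal Lie invariance algebra~$\Am$ has been bounded independently of the domain, we pass to a subdomain where this dimension is maximal, so that further shrinking does not change~$\Am$.

Changing the signs of~$t$ and of the equation, we make $f$ and~$A$ positive. Define a Riemannian metric~$\gamma$ and a function~$\varphi$ on the domain~$M$ of~$x$ by $\gamma^{ij}=g^{ij}/f$ and $e^\varphi=f(\det\gamma_{ij})^{-1/2}$. After renaming $Q/f$ as~$Q$, equation~\eqref{main} becomes
\begin{equation}\label{geo}
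u_t=e^{-\varphi}\Div\bigl(e^\varphi A(u)\nabla u\bigr)+Q(x,u),
\end{equation}
where $\nabla$, $\Div$, $\Delta$ and scalar products refer to~$\gamma$. In the Kirchhoff variable $v=\int A\,du$ it reads
\begin{equation}\label{kir}
C(v)v_t=Lv+Q,\qquad C=1/A,\quad L=\Delta+\nabla\varphi\cdot\nabla .
\end{equation}

\begin{lemma}\label{L1}
A point transformation connects two equations of the form~\eqref{kir} if and only if
\[
\tilde t=T(t),\qquad \tilde x=X(t,x),\qquad \tilde v=V=\psi(t,x)v+\omega(t,x)
\]
and, for some function $\theta(t,x)$ and the vector field $\zeta=-(\p X/\p x)^{-1}X_t$,
\begin{subequations}
\begin{gather}
X^*\tilde\gamma=e^{2\theta}\gamma,\qquad e^{2\theta}\tilde C(V)=T_t\,C(v),\label{Ta}\\
C\zeta=\nabla\bigl(\tilde\varphi\circ X-\varphi+(d-2)\theta+2\ln|\psi|\bigr),\label{Tb}\\
e^{2\theta}\tilde Q=\psi Q+CV_t-LV+2\nabla\ln|\psi|\cdot\nabla V.\label{Tc}
\end{gather}
\end{subequations}
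The derivatives of~$V$ are taken at fixed~$v$.
\end{lemma}

\begin{proof}
Let $T$, $X$ and~$V$ depend on $(t,x,v)$, and put $a^{ij}=\gamma^{ij}/C$. Consider the matrix of coefficients of all second derivatives with respect to $(t,x)$. Up to a nonzero factor, it is transformed by congruence with the matrix of total derivatives of $(T,X)$. As $\tilde v_{\tilde t\tilde t}$ is absent, $a^{ij}D_iT\,D_jT=0$, and so $T=T(t)$. The coefficient of~$v_t$ now fixes the factor: $T_t\tilde a^{kl}=a^{ij}D_iX^kD_jX^l$. The left side contains no derivatives of~$v$. Hence $X_v=0$, and \eqref{Ta} follows. In the old variables we then have
\[
\p_{\tilde t}=T_t^{-1}(\p_t+\zeta),\qquad
\tilde L=e^{-2\theta}\bigl(\Delta+\nabla(\tilde\varphi\circ X+(d-2)\theta)\cdot\nabla\bigr).
\]
Substitute these into the target equation and eliminate~$v_t$. The terms of degrees two, one and zero in $\nabla v$ give $V_{vv}=0$, \eqref{Tb} and~\eqref{Tc}, respectively.
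\end{proof}

For $A_u\ne0$ we use the notation
\[
w=\ln A,\qquad s=\frac{dv}{dw}=\frac{A^2}{A_u},\qquad \kappa=\frac{ds}{dv}=1+\Bigl(\frac A{A_u}\Bigr)_u,\qquad Q=s\,G(x,w).
\]
The function~$\kappa$ is constant exactly when, up to an affine change of~$u$ and a constant factor, $A=u^n$ with $\kappa=1+1/n$ or $A=e^u$ with $\kappa=1$. In this case the equation is
\[
w_t=e^w\bigl(Lw+\kappa|\nabla w|^2+G\bigr).
\]
We call~$A$ \emph{critical} if $4\kappa+d-2=0$, that is, if $A=u^{-4/(d+2)}$.

Lemma~\ref{L1} yields three families of equivalence transformations, of which the last two are conditional.
\begin{itemize}\itemsep=0.3ex
\item[(E1)] For any~$A$: $\tilde t=\delta_1t+\delta_2$, $\tilde x=X(x)$, $\tilde u=\delta_3u+\delta_4$, $\tilde A=\delta_5A$, $X^*\tilde\gamma=\delta_1\delta_5\gamma$, $\tilde\varphi=\varphi+\delta_6$, $\tilde Q=\delta_3Q/\delta_1$, where $\delta_1,\delta_5>0$ and $\delta_3\ne0$.
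\item[(E2)] For $A=1$: $\tilde u=\psi(x)u+\omega(x)$, $\tilde\varphi=\varphi-2\ln|\psi|$, with $\tilde Q$ given by~\eqref{Tc}.
\item[(E3)] For constant~$\kappa$: $\tilde w=w+2\theta(x)$, $\tilde\gamma=e^{2\theta}\gamma$, $\tilde\varphi=\varphi-(4\kappa+d-2)\theta$,\\ $\tilde G=e^{-2\theta}(G-2L\theta+4\kappa|\nabla\theta|^2)$.
\end{itemize}
If $\kappa$ is constant and $G=q(x)+\lambda e^{-w}$ with a constant $\lambda\ne0$, the additional transformation
\begin{equation}\label{add}
\tilde t=e^{\lambda t}/\lambda,\qquad \tilde w=w-\lambda t,
\end{equation}
known from~\cite{VJPS} for $d=1$, sets $\lambda$ to zero.

Differentiating the conditions of Lemma~\ref{L1} at the identity, we find that Lie symmetries are the operators $\Gamma=\tau(t)\p_t+\xi+\eta\p_v$ with $\xi=\xi^i(t,x)\p_i$ and $\eta=\alpha(t,x)v+\beta(t,x)$ such that
\begin{subequations}\label{D}
\begin{gather}
\mathcal L_\xi\gamma=2\sigma\gamma,\qquad \eta C_v=(\tau_t-2\sigma)C,\label{Da}\\
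C\xi_t+\nabla\bigl(2\alpha+(d-2)\sigma+\xi\varphi\bigr)=0,\label{Db}\\
C\eta_t-L\eta=\xi Q+\eta Q_v+(2\sigma-\alpha)Q.\label{Dc}
\end{gather}
\end{subequations}
We call $\xi$ the \emph{spatial part} of~$\Gamma$. It is a conformal field, and it is a \emph{homothety} when $\sigma$ does not depend on~$x$. The symmetries with $\xi_t=\eta=0$ form the algebra $\langle\p_t\rangle+\g$, where
\[
\g=\{2\sigma t\p_t+\xi:\ \xi_t=0,\ \ \mathcal L_\xi\gamma=2\sigma\gamma,\ \ \sigma=\const,\ \ \xi\varphi=\const,\ \ \xi Q=-2\sigma Q\}.
\]
This algebra does not depend on~$A$. It expresses the geometric symmetry of the coefficients.

Finally, let $\Gamma$ be a symmetry with $\tau>0$, and fix~$t_0$. Denote by $\mathcal S_\Gamma$ the transformation that gives the point $\exp(\tilde t\,\Gamma)(t_0,x,v)$ the coordinates $(\tilde t,x,v)$. It maps $\Gamma$ to $\p_{\tilde t}$, so the transformed equation is autonomous and can be computed at $\tilde t=0$. There $v_{\tilde t}=\tau v_t+\xi v-\eta$, and the result is
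\begin{equation}\label{str}
Cv_{\tilde t}=\tau(Lv+Q)+C(\xi v-\eta),\qquad\text{with $\tau$, $\xi$, $\eta$ taken at } t=t_0.
\end{equation}
This equation belongs to the class if $\xi(t_0)=0$, or if $A$ is constant and $\xi(t_0)$ is a gradient.

\section{Lie symmetries}\label{S3}

\begin{theorem}\label{T1}
Every nonlinear equation~\eqref{main} is locally equivalent, under a point transformation, to an equation~\eqref{geo} from Table~1 whose maximal Lie invariance algebra is spanned by $\p_t$, the algebra~$\g$ and the additional operators of its type. This type is unique. Conversely, the listed operators are symmetries of every equation of the corresponding type.
\end{theorem}

\begin{table}[ht]\footnotesize\renewcommand{\arraystretch}{1.45}
\begin{center}
\textbf{Table 1.} Group classification of class~\eqref{main} in the form~\eqref{geo}\\[1.5ex]
\begin{tabular}{|c|c|l|l|l|}\hline
Type&$A$&\hfil$\gamma$, $\varphi$&\hfil$Q$&\hfil Additional operators\\\hline
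1&$\forall$&$\forall$&$\forall$&none\\\hline
2&$u^n$, $n\ne0$&$\forall$&$q(x)u^{n+1}$&$D=nt\p_t-u\p_u$\\
&$e^u$&$\forall$&$q(x)e^u$&$D=t\p_t-\p_u$\\\hline
3&$u^n$&$dx^2$, \ $0$&$\varepsilon u^m$, \ $m\ne1,n+1$&$2(1-m)t\p_t+(1+n-m)x\cdot\p_x+2u\p_u$\\
&$e^{nu}$&$dx^2$, \ $0$&$\varepsilon e^{mu}$, \ $m\ne0,n$&$-2mt\p_t+(n-m)x\cdot\p_x+2\p_u$\\\hline
4&$u^{-4/(d+2)}$&$dx^2$, \ $0$&$0$&$D$, \ $\xi-\frac{d+2}{2d}(\Div\xi)u\p_u$\\\hline
5&$1$&$dy^2+\hat\gamma$, \ $\hat\varphi-\frac12\sum\lambda_iy_i^2$&$Q(z,u)$&$e^{\lambda_it}\p_{y_i}$\\\hline
6&$1$&$dr^2+r^2\hat\gamma$, \ $\hat\varphi+\nu\ln r$&$r^{-2}u\bigl(\hat q-2(d+\nu)\ln u\bigr)$&$t^2\p_t+tr\p_r-\frac14r^2u\p_u$\\\hline
7&$1$&$dy^2+\hat\gamma$, \ $\hat\varphi$&$u\bigl(\varepsilon\ln u+\sum a_iy_i^2+\hat q\bigr)$&$e^{\varepsilon t}u\p_u$, \ $\chi\p_{y_i}-\frac12\chi_ty_iu\p_u$\\\hline
\end{tabular}
\end{center}
Only nonlinear equations are meant, $\varepsilon=\pm1$, and $dx^2$, $dy^2$ are Euclidean metrics. In Types~5 and~7, $x=(y,z)$ with $y\in\mathbb R^k$ and $0\le k\le d$; in Type~6, $x=(r,z)$. The metric~$\hat\gamma$ and the functions $\hat\varphi$, $\hat q$ are arbitrary and depend only on~$z$. In Type~4, $\xi$ runs through the time-independent conformal fields with $\Delta\Div\xi=0$. In Type~5 some $\lambda_i$ is nonzero, and in Type~6 $\nu\ne-d$. In Type~7, $\chi$ runs through the solutions of $\chi_{tt}-\varepsilon\chi_t+4a_i\chi=0$.
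\end{table}

\begin{note}
The algebra~$\g$ cannot be tabulated for general~$d$. Indeed, every $d$-dimensional Lie algebra embeds in some~$\g$: take a left-invariant metric on the corresponding group, $\varphi=0$ and $Q=Q(u)$. Theorem~\ref{T1} determines everything in~$\Am$ beyond these symmetries of the coefficients.
\end{note}

The converse assertion is checked by substitution into~\eqref{D}. The existence assertion is proved in Sections~\ref{S31} and~\ref{S32}, and uniqueness in Section~\ref{S33}.

Put $N=d(d+1)/2$. We use the following standard facts of local Riemannian geometry (see e.g.~\cite{Be}). A homothety preserves the Levi-Civita connection and is determined by its 1-jet at a point. Hence the Killing and homothety algebras have dimensions at most $N$ and $N+1$. A gradient Killing field is parallel, and a $k$-dimensional space of parallel fields splits off a Euclidean factor~$\mathbb R^k$. A metric is conformally flat if $d\le2$, if $d=3$ and its Cotton tensor vanishes, or if $d\ge4$ and its Weyl tensor vanishes. We also need two lemmas.

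\begin{lemma}\label{L2}
Let $\fk$ be a finite-dimensional Lie algebra of vector fields $Z=\xi+(\alpha(x)u+\beta(x))\p_u$ with $\xi=\xi^i(x)\p_i$. After shrinking the domain, one of the following holds.

{\rm(a)} A change $\tilde u=\psi(x)u+\omega(x)$ removes the $\p_u$-components of all $Z\in\fk$. If all $\alpha$ vanish, one can take $\psi=1$.

{\rm(b)} For each point $x_0$ there is $Z\in\fk$ with $\xi(x_0)=0$ and $(\alpha,\beta)(x_0)\ne(0,0)$.
\end{lemma}

\begin{proof}
We may assume that the ranks of the maps $Z\mapsto\xi(x_0)$ and $Z\mapsto(\xi,\alpha,\beta)(x_0)$ do not depend on~$x_0$. If they differ, (b) holds. If they agree, the fields~$Z$ span an involutive distribution on $M\times\mathbb R$ that projects isomorphically onto the distribution spanned by the fields~$\xi$. Fix a transversal~$\Sigma$ to the leaves of the latter. Let $\tilde u(x,u)$ be the value of~$u$ at the point where the leaf through $(x,u)$ passes over~$\Sigma$. Then $Z\tilde u=0$. The flows of the fields~$Z$ act on~$u$ by affine maps, and by shifts if all $\alpha$ vanish, so $\tilde u$ has the required form.
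\end{proof}

\begin{lemma}\label{L3}
Let $\fh$ be a Lie algebra of homotheties. Suppose that for each $x_0\in M$ it contains a field with $\xi(x_0)=0$ and $\sigma\ne0$. Then $\gamma$ is flat and $[\fh,\fh]$ contains all translations.
\end{lemma}

\begin{proof}
The identity $\xi|\mathrm{Riem}|^2=-4\sigma|\mathrm{Riem}|^2$ shows that the curvature vanishes at every point. In Cartesian coordinates centred at~$x_0$, the given field is $\xi=(\sigma x+Rx)\cdot\p_x$ with $R$ skew-symmetric. The eigenvalues of $\operatorname{ad}\xi$ have real part $-\sigma$ on translations and real part~$0$ on linear homotheties. Hence $\fh=\fh_0\oplus E$, where $\fh_0$ consists of linear fields and $E=[\xi,E]$ consists of translations. Both $E$ and $E^\perp$ are invariant under~$\fh_0$. Therefore, at a point $x_1\notin E$, any element of~$\fh$ with $\sigma_1\ne0$ has the nonzero $E^\perp$-component $(\sigma_1+R_1)x_1^\perp$. By the hypothesis no such point exists, so $E=\mathbb R^d$.
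\end{proof}

\subsection{Variable diffusivity}\label{S31}

Let $A_u\ne0$. Splitting~\eqref{Db} with respect to~$v$ gives $\xi_t=0$, and \eqref{Da} gives $\eta=(2\sigma-\tau_t)s$. If $\kappa$ is not constant, then $s$ is not affine in~$v$. Hence $\eta=0$, and we have Type~1.

Let $\kappa$ be constant. Then $\Gamma=\tau\p_t+\xi+(2\sigma-\tau_t)\p_w$ and $\alpha=\kappa(2\sigma-\tau_t)$. The remaining determining equations are
\begin{gather}
(4\kappa+d-2)\sigma+\xi\varphi=\const,\label{P1}\\
-\tau_{tt}e^{-w}-2L\sigma=\xi G+(2\sigma-\tau_t)G_w+2\sigma G.\label{P2}
\end{gather}
The $t$-derivative of~\eqref{P2} is $\tau_{ttt}e^{-w}=\tau_{tt}G_w$. So $\tau_{tt}\ne0$ is possible only for $G=q(x)+\lambda e^{-w}$ with constant~$\lambda$. We call such~$G$ \emph{special} and reduce it to $G=q(x)$ by~\eqref{add}, after which \eqref{P2} implies $\tau_{tt}=0$. Thus in all cases $\tau_t=c$ is a constant.

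\medskip\noindent\emph{Step 1. Unless the equation reduces to Type~4, some gauge {\rm(E3)} makes $\sigma$ constant for all symmetries.}
If $A$ is not critical, we gauge $\varphi=0$ and use~\eqref{P1}.

Let $A$ be critical, so that $\xi\varphi=\const$. Under (E3) we have $\tilde\sigma=\sigma+\xi\theta$. It is therefore enough to find a function $F(x)\ne0$ such that $\xi\ln|F|+2\sigma$ is constant for each symmetry, and to put $e^{2\theta}=|F|$. If $I(x)$ is a nonconstant function such that $\xi I$ is constant for each symmetry, then $F=|\nabla I|^2$ has this property.

Suppose that $G$ is not special, and put $H=G_{ww}/G_w$. Differentiation of~\eqref{P2} with respect to~$w$ gives
\[
\xi\ln|G_w|+(2\sigma-c)H+2\sigma=0,\qquad \xi H+(2\sigma-c)H_w=0.
\]
If $H_w\ne0$, a level set of~$H$ is a graph $w=-2\theta(x)$. All the fields $\xi+(2\sigma-c)\p_w$ are tangent to it, and so $\sigma+\xi\theta=c/2$, as required. If $H_w=0$, then $G_w=h(x)e^{\mu(x)w}$, where
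\[
\xi\mu=0,\qquad \xi\ln|h|+2(\mu+1)\sigma=c\mu .
\]
We take $I=\mu$ if $\mu$ is not constant, $F=|h|^{1/(\mu+1)}$ if $\mu$ is a constant other than $-1$, and $I=\ln|h|$ if $\mu=-1$. In the last case $h$ is not constant, because $G$ is not special.

Suppose now that $G=q(x)$, so that $\xi q+2\sigma q+2L\sigma=0$. If $\varphi$ is not constant, we take $I=\varphi$. Otherwise $L=\Delta$. For $d=1$ the condition $\tilde G=0$ is an ordinary differential equation for~$\theta$, and solving it we reach Type~4. For $d\ge2$ the scalar curvature~$S$ of~$\gamma$ obeys
\[
\tilde S=e^{-2\theta}\bigl(S-2(d-1)\Delta\theta-(d-1)(d-2)|\nabla\theta|^2\bigr),\qquad \xi S+2\sigma S+2(d-1)\Delta\sigma=0.
\]
Since $4\kappa=2-d$, the function $S/(d-1)$ transforms like~$q$ and satisfies the same equation. Hence $F=q-S/(d-1)$ is suitable unless it vanishes. If it vanishes and $\gamma$ is not conformally flat, we take $F=|\mathrm{Weyl}|$ for $d\ge4$ and $F=|\mathrm{Cotton}|^{2/3}$ for $d=3$. In the remaining case we gauge~$\gamma$ to a flat metric. Then $q=0$, which is Type~4.

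For Type~4, equations \eqref{P1} and~\eqref{P2} reduce to $\Delta\sigma=0$, where $\sigma=(\Div\xi)/d$. This gives the listed algebra.

\medskip\noindent\emph{Step 2. The case of constant~$\sigma$.}
Now $\xi\varphi=\const$ and
\begin{equation}\label{P3}
\xi G+(2\sigma-c)G_w+2\sigma G=0.
\end{equation}
If $G=q(x)$, then $2\sigma t\p_t+\xi$ belongs to~$\g$ and differs from~$\Gamma$ by a combination of $\p_t$ and $t\p_t-\p_w$. This is Type~2.

Otherwise $G$ is not special, and in particular $G_w\ne0$. We apply Lemma~\ref{L2} to the fields $\xi+(2\sigma-c)\p_w$. In case~(a) the change of~$w$ is a gauge~(E3) after which $\eta=0$ for all symmetries. This is Type~1.

In case~(b), for each~$x_0$ there is a symmetry with $\xi(x_0)=0$ and $2\sigma\ne c$. Evaluating~\eqref{P3} at~$x_0$ we see that $\sigma\ne0$. By Lemma~\ref{L3}, $\gamma$ is flat and each translation is the spatial part of a sum of commutators. For commutators $c=\sigma=\xi\varphi=0$. Hence $\varphi$ is constant and $G=G(w)$. Equation~\eqref{P3} now gives $G=\varepsilon e^{\mu w}$ after a scaling, with $\mu\ne0,-1$, and it determines $c$ in terms of~$\sigma$. This is Type~3 with $n\ne0$.

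\subsection{Constant diffusivity}\label{S32}

Let $A=1$, $v=u$ and $P=Q_{uu}\ne0$. System~\eqref{D}, together with two $u$-derivatives of its last equation, reads
\begin{subequations}
\begin{gather}
\mathcal L_\xi\gamma=\tau_t\gamma,\qquad \xi_t=-\nabla(2\alpha+\xi\varphi),\label{Sa}\\
\eta_t-L\eta=\xi Q+\eta Q_u+(\tau_t-\alpha)Q,\label{Sb}\\
\alpha_t-L\alpha=\xi Q_u+\eta P+\tau_tQ_u,\label{Sc}\\
\xi P+\eta P_u+(\alpha+\tau_t)P=0.\label{Sd}
\end{gather}
\end{subequations}
If $\Gamma$ is a symmetry, so is $\Gamma_t=[\p_t,\Gamma]$. A symmetry is called \emph{vertical} if $\tau=0$ and $\xi=0$. By~(E2) we may set $\varphi=0$ whenever it is convenient.

\medskip\noindent\emph{Step 1. The algebra $\Am$ is finite-dimensional.}
Let $\varphi=0$, and suppose that $\tau$, $\xi$, $\alpha$ and $\alpha_t$ vanish at $t=t_0$ for all~$x$. At $t=t_0$ we obtain in turn $\tau_t=\tau_{tt}=0$ and $\xi_t=0$ from~\eqref{Sa}, $\beta=0$ from~\eqref{Sc}, $\beta_t=0$ from~\eqref{Sb}, and $\alpha_{tt}=0$ from the $t$-derivative of~\eqref{Sc}. So $\Gamma$ vanishes at~$t_0$ and $\Gamma_t$ satisfies the same hypothesis. By induction and analyticity, $\Gamma=0$. Since $\xi$, $\nabla\alpha$ and $\nabla\alpha_t$ are homotheties by~\eqref{Sa}, $\dim\Am$ is bounded independently of the domain.

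\medskip\noindent\emph{Step 2. Choice of time.}
The components~$\tau$ form a finite-dimensional Lie algebra~$\fa$ of vector fields on a line, and $1\in\fa$. By Lie's theorem (see~\cite{Ol}), $\dim\fa\le3$, and $\fa\simeq\mathfrak{sl}(2,\mathbb R)$ if $\dim\fa=3$. In the latter case $\operatorname{ad}\p_t$ has a characteristic polynomial of the form $\mu^3-a\mu$. Hence $\fa$ is one of the algebras
\[
\langle1\rangle,\quad\langle1,t\rangle,\quad\langle1,t,t^2\rangle,\quad\langle1,e^{\lambda t}\rangle,\quad\langle1,e^{\lambda t},e^{-\lambda t}\rangle,\quad\langle1,\cos\lambda t,\sin\lambda t\rangle .
\]
In the last three cases some symmetry $\Gamma'$ of the form $\Gamma_t$ or $\p_t+\Gamma_t$ has the time component $e^{\lambda t}$ or $1+\cos\lambda t$. Its spatial part is a gradient by~\eqref{Sa}, so $\mathcal S_{\Gamma'}$ keeps the equation in the class. Up to a shift, the new time is $-e^{-\lambda t}/\lambda$ or $\tan(\lambda t/2)/\lambda$, and in this variable $\fa$ is the second or the third algebra of the list. From now on $\fa$ is one of the first three.

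\medskip\noindent\emph{Step 3. Vertical symmetries.}
For a nonzero vertical symmetry, \eqref{Sa} gives $\alpha=\alpha(t)$, and \eqref{Sc} gives $\alpha_t=(\alpha u+\beta)P$. Hence $\alpha_t\ne0$ and $P=\lambda/(u+\omega)$, where $\lambda=\alpha_t/\alpha$ and $\omega=\beta/\alpha$ cannot depend on~$t$. By (E1) and~(E2) we set $\omega=0$, $u>0$ and $\lambda=\varepsilon$. Then \eqref{Sb} becomes $uQ_u-Q=\varepsilon u$, that is,
\[
Q=u\bigl(\varepsilon\ln u+q(x)\bigr).
\]
We call this case \emph{logarithmic}. In all other cases a symmetry is determined by $\tau$ and~$\xi$.

\medskip\noindent\emph{Step 4. Splitting of the metric.}
Let $\fu$ be the set of symmetries with $\tau=0$ whose spatial part is parallel for each~$t$. It is an ideal, because homotheties preserve the connection. Let $E$ be the space of spatial parts of elements of~$\fu$ at $t=t_0$. As $\fu$ is invariant under $t$-differentiation, analyticity shows that $E$ does not depend on~$t_0$. Write $M=\mathbb R^k\times\hat M$ with $\gamma=dy^2+\hat\gamma(z)$ and $E=\langle\p_{y_1},\dots,\p_{y_k}\rangle$.

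For any symmetry the ideal property gives $[\xi,E]\subset E$. Since $\xi$ is a homothety,
\begin{equation}\label{split}
\xi=\hat\xi(t,z)+\bigl(\tfrac12\tau_ty+Ry+b(t)\bigr)\cdot\p_y,
\end{equation}
where $\hat\xi$ is tangent to~$\hat M$ and $R$ is skew-symmetric. The matrix~$R$ does not depend on~$t$, because $\xi_t$ is a gradient. If $\tau_{tt}=0$, then $\xi_t$ is also a Killing field and hence is parallel. So $\Gamma_t-\tau_t\p_t\in\fu$, and we conclude that
\begin{equation}\label{hatxi}
\hat\xi_t=0\quad\text{whenever}\quad\tau_{tt}=0.
\end{equation}

\noindent\emph{Step 5. The logarithmic case.}
Let $\varphi=0$. Equation~\eqref{Sd} gives $\beta=\tau_t=0$. By \eqref{Sa}, \eqref{split} and~\eqref{hatxi}, $\alpha=\rho(t)-\frac12b_t\cdot y$. Equation~\eqref{Sb} reduces to $\alpha_t-\varepsilon\alpha=\xi q$. Applied to elements of~$\fu$, this shows that each $q_{y_i}$ is an affine function of~$y$ alone. Thus $q=q_1(y)+q_2(z)$, where $q_1$ is a polynomial of degree at most two.

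By a rotation and a shift of~$y$ we diagonalize the quadratic part $\sum a_iy_i^2$ of~$q_1$ and remove the linear terms in those $y_i$ for which $a_i\ne0$. A term $py_i$ with $a_i=0$ is removed by the transformation $\tilde u=e^{\varepsilon py_i}u$, $\tilde y_i=y_i-2\varepsilon pt$. Constants are absorbed in~$q_2$. So $q_1=\sum a_iy_i^2$. Splitting $\alpha_t-\varepsilon\alpha=\xi q$ with respect to~$y$ now gives
\[
Ry\cdot\nabla q_1=0,\qquad (b_i)_{tt}-\varepsilon(b_i)_t+4a_ib_i=0,\qquad \rho_t-\varepsilon\rho=\hat\xi q_2 .
\]
Both sides of the last equation are constant. Hence $\Gamma$ is a combination of $\p_t$, the additional operators of Type~7 and the operator $\hat\xi+Ry\cdot\p_y-\varepsilon(\hat\xi q_2)u\p_u$. The gauge $\tilde u=e^{\varepsilon q_2}u$ removes the $\p_u$-component of the last operator and leaves the others unchanged. We arrive at Type~7.

\medskip\noindent\emph{Step 6. The non-logarithmic case.}
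Let $\varphi=0$, and let $Y,Y'\in\fu$ have spatial parts $\chi$ and~$\chi'$. The commutator $[Y,Y']$ is vertical and therefore zero. By~\eqref{Sa}, the vanishing of its coefficient of $u\p_u$ means that
\begin{equation}\label{sym}
\chi\cdot\chi'_t=\chi'\cdot\chi_t .
\end{equation}
For $Y'=Y_t$ this reads $\chi\cdot\chi_{tt}=|\chi_t|^2$. So $\chi(t_0)=0$ implies $\chi_t(t_0)=0$ and, by induction, $Y=0$. Thus $Y\mapsto\chi(t_0)$ identifies $\fu$ with~$E$. By~\eqref{sym}, $\operatorname{ad}\p_t$ corresponds to a symmetric operator~$\Lambda$ on~$E$, which we take to be $\operatorname{diag}(\lambda_1,\dots,\lambda_k)$.

Then $\fu$ has a basis $Y_i=e^{\lambda_it}(\p_{y_i}+\eta_i(x,u)\p_u)$, and the fields in parentheses commute. Case~(b) of Lemma~\ref{L2} is impossible for them, so we can gauge $\eta_i=0$. Equations \eqref{Sa} and~\eqref{Sb} for the operators~$Y_i$ give
\[
Q=Q(z,u),\qquad \varphi=-\tfrac12\,y\cdot\Lambda y+p\cdot y+\hat\varphi(z)
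\]
with a constant vector~$p$. We remove $p_i$ by a shift of~$y_i$ if $\lambda_i\ne0$, and by $\tilde y_i=y_i+p_it$ if $\lambda_i=0$. We then remove $\hat\varphi$ by a gauge~(E2) depending only on~$z$.

Let $\Gamma$ be any symmetry. By~\eqref{split}, the condition $[\Gamma,Y_i]\in\fu$ implies that $\eta$ does not depend on~$y_i$ and that $\lambda_i\tau-\frac12\tau_t$ is constant. Consequently,
\begin{equation}\label{impl}
t\in\fa\ \Rightarrow\ \Lambda=0,\qquad\qquad t^2\in\fa\ \Rightarrow\ k=0.
\end{equation}
The terms of degree zero in~$y$ in the $y$-components of~\eqref{Sa} give $b_t=\Lambda b$. So $b\cdot\p_y\in\fu$, and modulo~$\fu$ we may take $b=0$. If moreover $\tau_{tt}=0$, then by~\eqref{hatxi} the symmetry $\Gamma_t-\tau_t\p_t$ is vertical and hence zero. Therefore $\Gamma=\tau\p_t+Z$, where
\[
Z=\hat\xi+(\sigma y+Ry)\cdot\p_y+\eta(z,u)\p_u,\qquad 2\sigma=\tau_t,
\]
does not depend on~$t$. These fields~$Z$ form a Lie algebra~$\fk$. The sum $2\alpha+\xi\varphi$ is constant by~\eqref{Sa}, and its summands depend only on~$z$ and only on~$y$, respectively. Hence $\alpha$ is constant. We apply Lemma~\ref{L2} to the projections $\hat\xi+\eta\p_u$.

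In case~(b), for each~$z_0$ there is $Z\in\fk$ with $\hat\xi(z_0)=0$ and $\eta(z_0,\cdot)\ne0$. At~$z_0$ equation~\eqref{Sc} reads $\eta P+2\sigma Q_u=0$, so $\sigma\ne0$. By~\eqref{impl}, $\Lambda=0$, and $\fu$ consists of the translations in~$y$. Adding one of them to~$Z$, we can make the spatial part vanish at any given point $(y_0,z_0)$. Lemma~\ref{L3} shows that $\gamma$ is flat and that every translation is the spatial part of an element of~$\fu$. Thus $k=d$, $t^2\notin\fa$ and $Q=Q(u)$. Equation~\eqref{Sb} becomes
\[
(\alpha u+\beta)Q_u+(2\sigma-\alpha)Q=0
\]
with constant coefficients. So $Q=\varepsilon u^m$ or $Q=\varepsilon e^u$ up to~(E1). By~\eqref{Sc}, the elements of~$\fk$ with $\sigma=0$ have $\eta=0$. This is Type~3 with $n=0$.

In case~(a), after a gauge depending only on~$z$, all symmetries with $\tau_{tt}=0$ lie in $\langle\p_t\rangle+\fu+\g$. If $t^2\notin\fa$, we have Type~1 for $\Lambda=0$ and Type~5 for $\Lambda\ne0$.

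\medskip\noindent\emph{Step 7. The case $t^2\in\fa$.}
Here $\fu=0$, and case~(a) holds. Let $\Gamma$ have the time component~$t^2$. Then $\Gamma_t=2t\p_t+\xi$ belongs to~$\g$, and
\[
\Gamma=t^2\p_t+t\xi+Z_0,\qquad Z_0=\xi_0+(\alpha u+\beta)\p_u,
\]
where $Z_0$ does not depend on~$t$ and $\xi_0$ is a Killing field. The homothety~$\xi$ has $\sigma=1$ and is a gradient by~\eqref{Sa}, so $\nabla\xi=\mathrm{Id}$. With $r=|\xi|$ we get $\xi=\nabla(r^2/2)=r\p_r$ and $\gamma=dr^2+r^2\hat\gamma(z)$. The definition of~$\g$ gives $\varphi=\nu\ln r+\hat\varphi(z)$ and $Q=r^{-2}B(z,u)$.

For any Killing field~$K$, the Killing field $[\xi,K]=-\nabla K(r^2/2)$ is a gradient and hence is parallel. If $K\in\g$, this field lies in $\fu=0$. Thus the Killing fields from~$\g$ commute with~$\xi$ and are tangent to the level sets of~$r$. One of them is the symmetry
\[
W=[\Gamma_t,\Gamma]-2\Gamma=[\xi,Z_0]-2Z_0,
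\]
since its time component vanishes. Replacing $\Gamma$ by $\Gamma+W/2$, we achieve $[\xi,Z_0]=2Z_0$.

Now $2\xi_0=[\xi,\xi_0]$ is parallel, whereas $[\xi,K]=-K$ for every parallel field~$K$. Hence $\xi_0=0$. The functions $\alpha$ and~$\beta$ are homogeneous of degree two in~$r$, and \eqref{Sa} gives $\alpha=-r^2/4$. Write $\beta=r^2\omega(z)$. For a Killing field $K\in\g$ the commutator $[K,\Gamma]$ is vertical, so $K\omega=0$. Therefore the shift $\tilde u=u-4\omega$ makes $\beta=0$ and does not change the elements of~$\g$. Since $Lr^2=2(d+\nu)$, equation~\eqref{Sb} for~$\Gamma$ becomes
\[
uB_u-B=-2(d+\nu)u .
\]
Its solutions give Type~6, where $\nu\ne-d$ because the equation is nonlinear. This proves the existence assertion of Theorem~\ref{T1}.

\subsection{Dimension of the algebra and uniqueness of the type}\label{S33}

\begin{theorem}\label{T2}
Let a nonlinear equation~\eqref{main} have $\dim\Am\ge N+3$, where $N=d(d+1)/2$. Then it is equivalent to one of the following equations in Euclidean space:
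\begin{itemize}\itemsep=0.2ex
\item[\rm(i)] $u_t=\Div(e^u\nabla u)$ or $u_t=\Div(u^n\nabla u)$ with $n\ne0,-\frac4{d+2}$; here $\dim\Am=N+3$;
\item[\rm(ii)] $u_t=\Delta u+u\bigl(\varepsilon\ln u+\sum a_ix_i^2\bigr)$; here $\dim\Am\le N+d+2$, with equality if and only if all $a_i$ coincide;
\item[\rm(iii)] $u_t=\Div(u^{-4/(d+2)}\nabla u)$; here $\dim\Am=N+d+3$ for $d\ne2$ and $\dim\Am=\infty$ for $d=2$.
\end{itemize}
In particular, $\dim\Am\le(d+1)(d+2)/2+2$ unless $d=2$ and the equation is equivalent to $u_t=\Delta\ln u$. For $d\ne2$ the bound is attained exactly on the equations equivalent to~{\rm(iii)}.
\end{theorem}

\begin{proof}
We have $\dim\g\le N+1$. In the case of equality all 1-jets of homotheties occur at each point, so Lemma~\ref{L3} applies. Then $\gamma$ is flat, $\varphi$ is constant and $Q=0$. Hence $\dim\Am\le N+2$ for Type~1, and $\dim\Am\le N+3$ for Type~2, with equality only in case~(i). Type~3 has dimension $N+2$.

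For Type~4 the admitted fields~$\xi$ are the quadratic ones if $d=1$ and the holomorphic ones if $d=2$. If $d\ge3$ they form the conformal algebra, whose dimension is $N+d+1$ by Liouville's theorem. This gives~(iii).

The Killing fields of the form $\hat\xi+Ry\cdot\p_y$ span a space of dimension at most
\[
\tfrac12(d-k)(d-k+1)+\tfrac12k(k-1)=N-k-k(d-k).
\]
By Steps 5 and~6 of Section~\ref{S32}, Type~5 has dimension at most $N+1$, and Type~7 has dimension at most $N+2+k-k(d-k)$. The last number exceeds $N+2$ only for $k=d$. In that case $\hat q$ is a constant, which is removed by scaling~$u$. The dimension is then $2d+2$ plus the dimension of the algebra of rotations preserving $\sum a_ix_i^2$, and we get~(ii). Finally, by Step~7, Type~6 has dimension at most $3+d(d-1)/2\le N+2$.
\end{proof}

It remains to show that the type in Theorem~\ref{T1} is unique. By Lemma~\ref{L1}, point transformations within the class preserve constancy of~$A$, the condition $\tau=0$, verticality and $\dim\fa$. For $A_u\ne0$ they also preserve the condition $\xi=0$, since $\zeta=0$ by~\eqref{Tb}.

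For $A_u\ne0$ the symmetries with $\xi=0$ form a two-dimensional space in Types 2 and~4 and a one-dimensional space in Types 1 and~3. Types 2 and~4 differ in dimension. For $A=1$ only Type~7 has vertical symmetries, and among the others only Type~6 has $\dim\fa=3$. The algebra of Type~3 is transitive on the space of $(t,x,u)$, while those of Types 1 and~5 are not. In Type~1 the operator $\p_t$ commutes with all symmetries having $\tau=0$. In Type~5 no symmetry with $\tau\ne0$ does so. Indeed, the $\p_{y_i}$-component of $[\Gamma,e^{\lambda_it}\p_{y_i}]$ is $(\lambda_i\tau-\frac12\tau_t)e^{\lambda_it}$, where $\tau$ is affine in~$t$ and $\lambda_i\ne0$ for some~$i$. Theorem~\ref{T1} is proved.

\begin{example}
The equation $u_t=\Delta u-2d\,|x|^{-2}u\ln u$ in Euclidean space is of Type~6 with $\nu=0$. It admits the rotations and the operators
\[
\p_t,\qquad 2t\p_t+x\cdot\p_x,\qquad t^2\p_t+tx\cdot\p_x-\tfrac14|x|^2u\p_u,
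\]
which span $\mathfrak{sl}(2,\mathbb R)$. For $d=1$ the last operator should be added to Table~1 of~\cite{VZ}.
\end{example}

\section{Equations with one space variable}\label{S4}

For $d=1$ we take $x$ to be the arc length of~$\gamma$. Equation~\eqref{geo} becomes
\begin{equation}\label{one}
u_t=(Au_x)_x+\varphi_xAu_x+Q(x,u),
\end{equation}
and the homotheties are spanned by $\p_x$ and $x\p_x$. The classification is then fully explicit.

\begin{theorem}\label{T3}
Every nonlinear equation~\eqref{main} with $d=1$ is locally point-equivalent to an equation from exactly one case of Table~2 whose maximal Lie invariance algebra is the listed one. Up to point transformations, Cases 2--16 also form the complete list of Lie symmetry extensions for the nonlinear equations~\eqref{sep}. In particular, every nonlinear equation~\eqref{main} with $d=1$ and $\dim\Am>1$ is equivalent to one with a separable source $h(x)B(u)$.
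\end{theorem}

\begin{table}[ht]\footnotesize\renewcommand{\arraystretch}{1.4}
\begin{center}
\textbf{Table 2.} Group classification of class~\eqref{one}\\[1.5ex]
\begin{tabular}{|c|c|c|c|l|}\hline
&$A$&$\varphi_x$&$Q$&\hfil Basis of $\Am$\\\hline
1&$\forall$&$\forall$&$\forall$&$\p_t$\\
2&$\forall$&$\nu$&$B(u)$&$\p_t,\ \p_x$\\
3&$\forall$&$\nu/x$&$x^{-2}B(u)$&$\p_t,\ 2t\p_t+x\p_x$\\
4&$\kappa\ne\const$&$0$&$0$&$\p_t,\ \p_x,\ 2t\p_t+x\p_x$\\\hline
5&$u^n$, $e^u$&$\forall$&$q(x)s$&$\p_t,\ D$\\
6&$u^n$, $e^u$&$0$&$\varepsilon s$&$\p_t,\ D,\ \p_x$\\
7&$u^n$, $e^u$&$0$&$\nu x^{-2}s$, \ $\nu\ne0$&$\p_t,\ D,\ 2t\p_t+x\p_x$\\
8&$u^n$, $e^u$&$0$&$0$&$\p_t,\ D,\ \p_x,\ 2t\p_t+x\p_x$\\
9&$u^{-4/3}$&$1$&$\nu s$&$\p_t,\ D,\ \p_x$\\
10&$u^{-4/3}$&$0$&$0$&$\p_t,\ D,\ \p_x,\ 2t\p_t+x\p_x,\ x^2\p_x-3xu\p_u$\\\hline
11&$u^n$&$0$&$\varepsilon u^m$, \ $m\ne1,n+1$&$\p_t,\ \p_x,\ 2(1-m)t\p_t+(1+n-m)x\p_x+2u\p_u$\\
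12&$e^{nu}$&$0$&$\varepsilon e^{mu}$, \ $m\ne0,n$&$\p_t,\ \p_x,\ -2mt\p_t+(n-m)x\p_x+2\p_u$\\\hline
13&$1$&$-\varepsilon x$&$B(u)$&$\p_t,\ e^{\varepsilon t}\p_x$\\
14&$1$&$\nu/x$&$-2(\nu+1)x^{-2}u\ln u$&$\p_t,\ 2t\p_t+x\p_x,\ t^2\p_t+tx\p_x-\frac14x^2u\p_u$\\
15&$1$&$\forall$&$\varepsilon u\ln u$&$\p_t,\ e^{\varepsilon t}u\p_u$\\
16&$1$&$0$&$u(\varepsilon\ln u+\nu x^2)$&$\p_t,\ e^{\varepsilon t}u\p_u,\ \chi^j\p_x-\frac12\chi^j_txu\p_u$, \ $j=1,2$\\\hline
\end{tabular}
\end{center}
Only nonlinear equations are meant, $\nu$ is a constant and $\varepsilon=\pm1$. In Cases 5--10, $n\ne0$, the function~$s$ is $u^{n+1}/n$ or $e^u$, and $D$ is as in Table~1. In Cases 6--8, $n\ne-4/3$. In Case~14, $\nu\ne-1$. The functions $\chi^1$, $\chi^2$ form a fundamental system of solutions of $\chi_{tt}-\varepsilon\chi_t+4\nu\chi=0$. In Cases 1--3, 5, 13 and~15 the listed algebra is maximal unless the equation is equivalent to one with a larger listed algebra.
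\end{table}

\begin{proof}
After a shift of~$x$, the spatial parts of the elements of~$\g$ span one of the algebras $0$, $\langle\p_x\rangle$, $\langle x\p_x\rangle$ and $\langle\p_x,x\p_x\rangle$. For Type~1, solving $\xi\varphi=\const$ and $\xi Q=-2\sigma Q$ gives Cases 1--4. For Type~2 with noncritical~$A$ we use the gauge $\varphi=0$ and obtain Cases 5--8 in the same way. For Type~2 with critical~$A$, the function~$\varphi$ is not constant, and the gauge with $I=\varphi$ from Section~\ref{S31} gives $\varphi_x=\pm1$. Only $\p_x$ can then occur, which leads to Cases 5 and~9.

Types 4, 3, 5 and~6 give Case~10, Cases 11--12, Case~13 and Case~14, respectively. Type~7 with $k=1$ gives Case~16. In Cases 14 and~16 the constant~$\hat q$ is removed by scaling~$u$. For Type~7 with $k=0$ we have $\g=0$, since every Killing field on a line is parallel. Dividing $u$ by a positive stationary solution removes~$\hat q$ and gives Case~15.

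Cases of different types are inequivalent by Theorem~\ref{T1}. Within a type, most cases differ in dimension. Cases 2 and~3 differ in commutativity. By~\eqref{Ta}, $\kappa$ is an invariant. This separates Case~9 from Cases 6 and~7, and Case~11 from Case~12 when $A_u\ne0$. For $A=1$ the last two cases are separated by the form of~$Q_{uu}$, since $u$ is transformed affinely. For noncritical~$A$ and $\varphi=\tilde\varphi=0$ we have $\psi=(e^{2\theta}/T_t)^\kappa$, so \eqref{Tb} forces $\theta=\const$. Killing fields are then mapped to Killing fields, which separates Cases 6 and~7.

Each equation from Cases 2--15 has the form~\eqref{sep} with $f=g=e^\varphi$. Division of~$u$ by a positive stationary solution brings Case~16 to the form $Q=\varepsilon u\ln u$, which is of the form~\eqref{sep} as well. Since class~\eqref{sep} is contained in class~\eqref{main}, the remaining assertions follow.
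\end{proof}

\begin{note}
According to Theorem~5 of~\cite{VJPS}, an equation with power nonlinearities, $n\ne0$ and $\dim\Am\ge4$ reduces to one with constant coefficients. Theorem~\ref{T2} extends this to all equations with $A_u\ne0$, with $N+3$ in place of~$4$. The condition $A_u\ne0$ is necessary. In Case~16 any symmetry with $\tau\ne0$ acts on the quotient of~$\fu$ by the vertical symmetries as an operator with $\det/\operatorname{tr}^2=4\nu$. So $\nu$ is an invariant, and it is zero for the logarithmic equations with constant coefficients.
\end{note}

\section{Classification of admissible transformations}\label{S5}

We call a point transformation \emph{stationary} if $T_{tt}=0$ and $X$ and~$V$ do not depend on~$t$. All other admissible transformations are produced by the symmetries found above.

\begin{theorem}\label{T4}
The point transformations from a nonlinear equation~\eqref{geo} to equations of the same class are exactly the compositions $\mathcal T_0\circ\mathcal S_\Gamma$ of the following form:
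\begin{itemize}\itemsep=0.2ex
\item $\Gamma$ is a symmetry of the equation with $\tau>0$, whose spatial part vanishes if $A_u\ne0$ and is a gradient if $A$ is constant;
\item $\mathcal T_0$ is a composition of transformations {\rm(E1)--(E3)}.
\end{itemize}
If $A_u\ne0$, nonstationary transformations exist only when $\kappa$ is constant and $G=q(x)+\lambda e^{-w}$. They are compositions of stationary transformations, transformations~\eqref{add} and their inverses.
\end{theorem}

\begin{proof}
These compositions are admissible by~\eqref{str}. Conversely, let $\mathcal T$ be admissible, and let $\Gamma$ be the preimage of~$\p_{\tilde t}$. It is a symmetry with $\tau=1/T_t$ and $\xi=\zeta/T_t$, and $T_t>0$ by~\eqref{Ta}. By~\eqref{Tb}, $\xi$ vanishes if $A_u\ne0$ and is a gradient otherwise. The transformation $\mathcal T_0=\mathcal T\circ\mathcal S_\Gamma^{-1}$ is admissible and preserves the generator of time translations. Hence it is stationary.

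If $A$ is constant, then \eqref{Ta} shows that the function~$\theta$ of~$\mathcal T_0$ is constant, so $\mathcal T_0$ is composed of (E1) and~(E2). If $A_u\ne0$, then $\tilde w=w+2\theta-\ln T_t$. Also $\tilde\kappa(\tilde w)=\kappa(w)$, because $\kappa=v_{ww}/v_w$ and $\tilde v$ is affine in~$v$. Thus $\theta$ can be nonconstant only for constant~$\kappa$, and then we make it constant by~(E3). For constant~$\theta$ the new variable~$\tilde u$ depends only on~$u$, and $\tilde u_u=\psi A/\tilde A$ does not depend on~$u$. So the remaining transformation is of the form~(E1).

Finally, let $A_u\ne0$, so that $\xi=0$. If $\tau_t=0$, then $\Gamma$ is a multiple of~$\p_t$ and $\mathcal T$ is stationary. If $\tau_t\ne0$, then $\eta\ne0$, so $\kappa$ is constant. Equation~\eqref{P2} gives $\tau_tG_w=\tau_{tt}e^{-w}$, and hence $G$ is special. After reducing~$G$ to $q(x)$ by~\eqref{add}, we have $\Gamma=(c_0+ct)\p_t-c\p_w$. Up to stationary transformations, $\mathcal S_\Gamma$ is then the identity if $c=0$ and the inverse of a transformation~\eqref{add} if $c\ne0$.
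\end{proof}

\section{Conclusion}

The Lie symmetries and admissible transformations of class~\eqref{main} have been described in every space dimension, with no restriction on the form of the diffusivity or the source. In a suitable gauge, the maximal Lie invariance algebra consists of time translations and homotheties of the coefficients, except for the six families of Types 2--7. The largest algebras belong to the sourceless equations with power or exponential diffusivity and to the logarithmic equation with a quadratic potential.

The results are local and assume analytic arbitrary elements. The classification lists are given up to all point transformations, which is a coarser equivalence than that generated by the usual equivalence group. Coefficients depending on time, convection terms and conservation laws have not been considered.

\end{document}
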